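\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmnoname}{Theorem}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{claim}[Theorem]{Claim}
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{obs}[Theorem]{Observation}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}

\title{Coloring pseudohemispheres with two colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite arrangement of {\em pseudohemispheres} has a $2$-coloring in which each point covered at least $3$ times is covered by both colors. The number $3$ is optimal. The best earlier bounds, due to Keszegh and P\'alv\"olgyi, were $5$, and $4$ in the special case of {\em pseudohalfplanes}. The theorem is new even for ordinary hemispheres, and it contains Fulek's theorem on half-planes. For $k$ colors it gives the bound $3k-3$, which improves on $4k-3$ for pseudohemispheres and on $3k-2$ for half-planes and pseudohalfplanes. The $2$-coloring can be found in cubic time.
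\end{abstract}

\section{Introduction}\label{intro}

A {\bf pseudohemisphere} is one of the two open regions bounded by a centrally symmetric simple closed curve on the sphere. A finite family $V$ of pseudohemispheres is an {\bf arrangement} if any two boundary curves meet in exactly two antipodal points, where they cross, and no three curves have a common point. The curves cut the sphere into {\em cells}. The set of members of $V$ containing a given cell is called a {\bf hyperedge} of $V$. The members containing a point on one of the curves also form a hyperedge, that of an adjacent cell.

We write $\cS$ for the family of hypergraphs obtained from arrangements by keeping some of the hyperedges. It contains the {\em pseudohemisphere hypergraphs} of Keszegh and P\'alv\"olgyi \cite{KP} (see Section \ref{secearlier}). In particular it contains the families $\cH^*\subset\cP^*$, in which the vertices are half-planes, respectively pseudohalfplanes, and the hyperedges are given by the points of the plane.

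\begin{definition}
Let $\cF$ be a family of hypergraphs.
\begin{itemize}
\item $\chi_t(\cF)$ is the least number of colors with which every member of $\cF$ can be colored so that no hyperedge of size at least $t$ is monochromatic.
\item $m_k(\cF)$ is the least $m$ such that every member of $\cF$ has a $k$-coloring in which each hyperedge of size at least $m$ contains all $k$ colors.
\end{itemize}
\end{definition}

Thus $m_2$ is the multiplicity from which on every covering of a point set splits into two coverings. It was known that $3\le m_2(\cP^*)\le4$ and $3\le m_2(\cS)\le5$ \cite{KP}. Our main result determines both numbers.

\begin{thmnoname}(Theorem \ref{main})
The members of any arrangement of pseudohemispheres can be colored red and blue so that every point lying in at least $3$ of them lies in a red one and in a blue one.
\end{thmnoname}

Szab\'o \cite{Szabo} recently proved that pseudohemisphere hypergraphs have chromatic number at most $4$, which is tight. So the proper coloring problem for these hypergraphs is now solved for every $t$: we have $\chi_2=4$, and $\chi_t=2$ for $t\ge3$.

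The hemisphere centered at $p$ contains $x$ exactly when the hemisphere centered at $x$ contains $p$. Hence the theorem also says that a finite set of points on the sphere, no three on a great circle, can be $2$-colored so that every hemisphere with at least $3$ of the points contains both colors.

The proof rests on the following fact about double coverings of the whole sphere.

\begin{thmnoname}(Theorem \ref{free})
If an arrangement of at least $8$ pseudohemispheres covers every point at least twice, then some four members cover the sphere in such a way that every point lying in three of them also lies in a member outside these four.
\end{thmnoname}

Table \ref{table} compares the results with the earlier bounds. For $k\ge3$ we improve the upper bounds but do not determine $m_k$.

\begin{table}[t]
\begin{center}
\begin{tabular}{|c||c|c||c|c|}
\hline
 & $m_2$, earlier & $m_2$ & $m_k$, earlier & $m_k$ (Thm \ref{kcolors})\\
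\hline\hline
$\cH^*$ & $3$ \cite{Fulek} & $3$ & $\le 3k-2$ \cite{SY} & $\mathbf{\le 3k-3}$\\
\hline
$\cP^*$ & $3$ or $4$ \cite{KP} & {\bf 3} (Thm \ref{main}) & $\le 3k-2$ \cite{KP} & $\mathbf{\le 3k-3}$\\
\hline
$\cS$ & $3$, $4$ or $5$ \cite{KP} & {\bf 3} (Thm \ref{main}) & $\le 4k-3$ \cite{KP} & $\mathbf{\le 3k-3}$\\
\hline
\end{tabular}
\caption{Old and new (bold) bounds. In all three rows $m_k\ge 2k-1$ \cite{SY}.}\label{table}
\end{center}
\end{table}

\subsection{Relation to earlier work}\label{secearlier}

For half-planes, Keszegh \cite{K12} proved $m_2(\cH^*)\le4$ and Fulek \cite{Fulek} proved $m_2(\cH^*)=3$. Smorodinsky and Yuditsky \cite{SY} showed that the threshold for $k$-coloring points with respect to half-planes is exactly $2k-1$, and that $m_k(\cH^*)\le3k-2$. Keszegh and P\'alv\"olgyi \cite{KP} extended both results to pseudohalfplanes and proved the bound $4k-3$ for pseudohemispheres. See \cite{survey} for a survey.

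The definitions in \cite{KP} and \cite{Szabo} are combinatorial. A hypergraph on an ordered set is {\em ABA-free} if there are no hyperedges $A,B$ and vertices $x<y<z$ with $x,z\in A\setminus B$ and $y\in B\setminus A$. Given such a hypergraph and a fixed vertex set $X$, a pseudohemisphere hypergraph consists of sets of the form $F\triangle X$ and $\overline F\triangle X$, where $F$ is a hyperedge. If only the sets $F\triangle X$ are used, we get $\cP^*$.

By \cite{KP}, the dual of an ABA-free hypergraph is ABA-free, and ABA-free hypergraphs can be represented by $x$-monotone pseudolines. So we may take the vertices to be pseudolines, any two of which cross, and each $F$ to be the set of pseudolines below some point. On the sphere that doubly covers the projective plane, the two copies of this point give $F$ and $\overline F$. Switching sides for the members of $X$ shows that the hypergraph belongs to $\cS$.

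Section \ref{secshallow} treats arrangements in which some point is covered at most once. It uses two known ideas. One is to take a minimal hitting set among the vertices of the convex hull \cite{SY,KP}. The other is to get a $2$-coloring in which even the hyperedges of size two contain a prescribed color \cite{K12}. The new part is Section \ref{secdouble}, where we reduce a double covering to at most eight members and study these through Gale transforms.

\section{Arrangements of depth at most one}\label{secshallow}

We write $y+a$ and $y-a$ for $y\cup\{a\}$ and $y\setminus\{a\}$. The hyperedges of a subarrangement $W\subset V$ are the sets $y\cap W$, where $y$ is a hyperedge of $V$. The {\bf depth} of an arrangement is the smallest size of a hyperedge. A {\bf cover} is a set of four members that meets every hyperedge.

The hyperedges of an arrangement are the positive parts of the topes of a uniform oriented matroid of rank $3$. We use three standard facts, see \cite{OM}.

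\begin{itemize}
\item[(F1)] The complement of a hyperedge is a hyperedge. Any two hyperedges $y,z$ are joined by a sequence of hyperedges in which each step adds or removes one element of $y\triangle z$, and each such element is used once.
\item[(F2)] Every set that meets all hyperedges contains a cover.
\item[(F3)] (Goodman and Pollack \cite{GP}) An arrangement of at most $8$ members has the same hyperedges as an arrangement of ordinary hemispheres. That is, its members can be identified with vectors of $\R^3$, any three linearly independent, so that the hyperedges are the sets $\{w:\langle w,x\rangle>0\}$, $x\in\R^3\setminus\{0\}$.
\end{itemize}

By (F1), no hyperedge contains a cover. Four vectors as in (F3) form a cover exactly when they have a linear dependence with positive coefficients.

\begin{obs}[exchange]\label{exchange}
If $C$ is a cover and $x\notin C$, then $C-c+x$ is a cover for some $c\in C$.
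\end{obs}
\begin{proof}
Apply (F3) to $C+x$. The four cones spanned by the triples of $C$ fill $\R^3$, and $-x$ lies in the interior of one of them.
\end{proof}

\begin{lemma}\label{ear}
Suppose that $\emptyset,\{a\},\{b\},\{c\}$ are hyperedges and that the hyperedge $z$ contains $a,b,c$. Then for some $x\in\{a,b,c\}$, every hyperedge $y$ with $y\cap\{a,b,c\}=\{x\}$ is contained in $z$.
\end{lemma}
\begin{proof}
Otherwise, for each $x\in\{a,b,c\}$ choose a hyperedge $y_x$ with $y_x\cap\{a,b,c\}=\{x\}$ and an element $g_x\in y_x\setminus z$. Apply (F3) to $\{a,b,c,g_a,g_b,g_c\}$. As $\emptyset$ is a hyperedge, the vectors lie in an open half-space. So we may regard them as points of a plane, and the hyperedges as the sets cut off by lines.

The points $a,b,c$ are vertices of the convex hull, and a line separates them from the other points. Hence they are consecutive on the hull, say in this order. The point $g_b$ is in the hull but not in the triangle $abc$, so the segment $bg_b$ crosses the segment $ac$. But $y_b$ gives a line separating these two segments, a contradiction.
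\end{proof}

\begin{claim}\label{depthzero}
Suppose that $\emptyset$ is a hyperedge, and let $m\ge2$. There is a set $R$ that meets every hyperedge of size at least $m$ and has the following properties.
\begin{itemize}
\item[(i)] No hyperedge of size at least $3$ is contained in $R$.
\item[(ii)] Every hyperedge of size at least $m$ has at least $m-2$ elements outside $R$.
\end{itemize}
\end{claim}
\begin{proof}
Let $S$ be the set of members $s$ for which $\{s\}$ is a hyperedge. By (F1), applied to $\emptyset$ and $y$, the set $S$ meets every nonempty hyperedge $y$. Let $R$ be a minimal subset of $S$ meeting all hyperedges of size at least $m$.

Suppose that a hyperedge $z$ contains three elements of $R$, and let $x$ be the one given by Lemma \ref{ear}. By minimality there is a hyperedge $y$ with $|y|\ge m$ and $y\cap R=\{x\}$. Then $y\subset z$, and $y$ misses two elements of $z$. So $z\not\subset R$ and $|z|\ge m+2$.

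This proves (i). It also shows that a hyperedge of size $m$ has at most two elements in $R$. By (F1) every larger hyperedge contains one of size $m$, and (ii) follows.
\end{proof}

\begin{claim}\label{depthone}
An arrangement $V$ of depth at most $1$ has a $2$-coloring in which no hyperedge of size at least $3$ is monochromatic.
\end{claim}
\begin{proof}
Choose $e\in V$ such that $\emptyset$ is a hyperedge of $V-e$. Apply Claim \ref{depthzero} to $V-e$ with $m=2$. Color $R$ red and the rest of $V$ blue. A hyperedge $y$ of $V$ with $|y|\ge3$ has at least two elements in $V-e$, so it meets $R$. If it were contained in $R$, it would be a hyperedge of $V-e$ violating (i).
\end{proof}

\section{Double coverings}\label{secdouble}

A {\bf double covering} is an arrangement of depth at least $2$. A cover is {\bf free} if it contains no hyperedge of size $3$. If we color a free cover red and everything else blue, then no hyperedge of size at least $3$ is monochromatic.

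We will use two remarks repeatedly. First, a free cover of a subarrangement is a free cover of the whole arrangement. Second, if two covers are disjoint, then both are free, since a hyperedge contained in one would miss the other.

In a double covering, call a cell {\bf light} if its hyperedge has size $2$. A member is a {\em side} of a cell if its boundary contains an edge of the cell. A light cell lies outside each of its sides, and it has at least three sides.

\begin{obs}\label{corners}
A double covering has $n\ge6$ members, and each crossing of two boundary curves is a corner of at most one light cell. If $n=7$, then at most one of the two crossings of a pair of curves is such a corner.
\end{obs}
\begin{proof}
If a crossing lies in $j$ members, then the four cells around it have hyperedges of sizes $j,j+1,j+1,j+2$. So $j\ge2$, and the crossing is a corner of a light cell only if $j=2$. The antipodal crossing lies in $n-2-j$ members, so also $n-2-j\ge2$. All the statements follow.
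\end{proof}

\subsection{Minimal double coverings}

A double covering is {\em minimal} if no proper subarrangement is a double covering. For ordinary hemispheres, the bound $8$ in the next lemma corresponds by Gale duality to Mani's results on illuminated polytopes \cite{Mani}. We need it for pseudohemispheres, so we give a direct proof.

\begin{lemma}\label{minimal}
A minimal double covering $W$ either has $6$ or $7$ members, or is the union of two disjoint covers.
\end{lemma}
\begin{proof}
By Observation \ref{corners} we may assume $|W|\ge8$. Let $G$ be the graph on $W$ formed by the hyperedges of size $2$. Every cover meets all edges of $G$. By minimality $G$ has no isolated vertex, so it has a spanning subgraph consisting of vertex-disjoint stars, each with at least one leaf. Let $r$ be the number of stars, and let the first star have the largest number of leaves, $\ell$.

Deleting the center of the first star leaves an arrangement of positive depth. So by (F2) some cover $C$ avoids this center. It contains all $\ell$ leaves of the first star and meets the other stars, hence $\ell+r-1\le4$. Also $8\le|W|\le r(\ell+1)$. Thus $(r,\ell)$ is $(2,3)$, $(3,2)$ or $(4,1)$. In each case $C$ has exactly one element in every star except possibly the first.

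\medskip\noindent
{\bf Case 1.} {\em $\ell\ge2$.} Since $|W|\ge8$, a second star has at least two leaves, and its element in $C$ must be its center. Let $x$ be one of its leaves. For every $c\in C$, the set $C-c+x$ misses an edge of the star containing $c$. This contradicts Observation \ref{exchange}.

\medskip\noindent
{\bf Case 2.} {\em $\ell=1$.} The stars form a perfect matching with four edges, and every cover has exactly one element in each. So an element exchanged into a cover must replace its partner. Four exchanges turn $C$ into $W\setminus C$, which is therefore a cover.
\end{proof}

Let $W$ be any double covering with $6$ or $7$ members, represented by vectors $w_i$ as in (F3). No closed half-space contains all of them, so after rescaling their sum is $0$. Their {\em Gale transform} (see \cite{Grunbaum}) is a set of points $p_i\in\R^{|W|-4}$ in general position whose affine dependences are exactly the vectors $(\langle w_i,x\rangle)_i$, $x\in\R^3$. We give the points the names of the corresponding members, and write $P(W)$ for their convex hull. The standard properties of the transform are the following.

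\begin{itemize}
\item[(G1)] A subset of $W$ is a hyperedge if and only if no hyperplane separates it from the remaining points.
\item[(G2)] A set $C\subset W$ is a cover if and only if $W\setminus C$ is the vertex set of a facet of $P(W)$.
\end{itemize}

No singleton is a hyperedge, so every point is a vertex. Thus $P(W)$ is a convex hexagon or a simplicial $3$-polytope with seven vertices. The vertex set of a face is never a hyperedge, and the hyperedges of size $2$ are exactly the pairs of nonadjacent vertices.

\begin{claim}\label{small}
A double covering $W$ with $6$ or $7$ members has a $2$-coloring in which no hyperedge of size at least $3$ is monochromatic.
\end{claim}
\begin{proof}
If $|W|=6$, there are $9$ light cells, and by Observation \ref{corners} they have at most $30$ corners in total. If $|W|=7$, then $P(W)$ has $15$ edges, so there are $21-15=6$ light cells, with at most $21$ corners in total. In both cases some light cell is a triangle.

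Color its three sides red and the other members blue. The triangle is the only cell outside the three red members, so the only hyperedge without a red element has size $2$. If the red triple were a hyperedge, its complement would be such a hyperedge of size $|W|-3\ge3$, which is impossible.
\end{proof}

\subsection{Minimal double coverings with seven members}

If $W$ is a minimal double covering with seven members, then every member is in a hyperedge of size $2$. So all vertices of $P(W)$ have degree at most $5$, and the degrees add up to $30$. This leaves two polytopes.

Suppose first that some vertex has degree $3$. Deleting it gives a triangulation with six vertices that has a face whose vertices all have degree at most $4$. Of the two triangulations with six vertices only the octahedron has such a face. So $P(W)$ is an octahedron with a pyramid attached to one facet.

Otherwise take a vertex of degree $5$. The pentagon formed by its neighbors has no chord, since a chord would cut off a vertex of degree $3$. So the seventh vertex is joined to the whole pentagon, and $P(W)$ is a pentagonal bipyramid.

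\begin{claim}\label{bipyramid}
If $P(W)$ is a pentagonal bipyramid, then $W$ has a free cover.
\end{claim}
\begin{proof}
Call the apexes $N,S$ and the other vertices $1,\dots,5$ in cyclic order, with indices modulo $5$. By (G2), the sets $\{N,i-1,i,i+1\}$ and $\{S,i-1,i,i+1\}$ are covers. The pairs $\{N,S\}$ and $q_i=\{i-1,i+1\}$ belong to light cells.

First we show that there is at most one $i$ for which both $q_i+N$ and $q_i+S$ are hyperedges. For such an $i$, both $N$ and $S$ are sides of the cell of $q_i$. Suppose they are not consecutive sides. Then the cell has sides $N,x,S,y$ in this cyclic order, with $x,y\in\{1,\dots,5\}$. The cell lies outside its sides, so their vectors are the extreme rays of its polar cone, in the same cyclic order. Hence a positive combination of $N$ and $S$ equals a positive combination of $x$ and $y$. This is impossible, as $\{N,S\}$ is a hyperedge. So a crossing of $N$ and $S$ is a corner of the cell, and by Observation \ref{corners} this happens for at most one $i$.

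The cell of $\{N,S\}$ has at least three sides. We can therefore choose $i$ such that $\{N,S,i\}$ is a hyperedge and, by symmetry, $q_i+N$ is not. We check the other three triples of the cover $\{N,i-1,i,i+1\}$. The triples $\{N,i-1,i\}$ and $\{N,i,i+1\}$ are facets, so they are not hyperedges.

If $\{i-1,i,i+1\}$ were a hyperedge, consider the first step of a sequence leading from it to $\{N,S,i\}$ as in (F1). Removing $i-1$ or $i+1$ gives an edge of $P(W)$, and adding $N$ or $S$ gives a cover. None of these is a hyperedge. So the cover is free.
\end{proof}

\begin{claim}\label{capped}
If $P(W)$ is an octahedron with a pyramid attached to one facet, then any arrangement $W+v$ with one further member has two disjoint covers.
\end{claim}
\begin{proof}
Let $a_i,b_i$ $(i=1,2,3)$ be the opposite pairs of vertices of the octahedron, and let $s$ be the apex of the pyramid over $a_1a_2a_3$. By (G2), the following sets are covers whenever $\{i,j,k\}=\{1,2,3\}$:
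\[
\{s,a_1,a_2,a_3\},\quad \{s,a_i,a_j,b_k\},\quad \{s,a_k,b_i,b_j\},\quad \{a_k,b_1,b_2,b_3\}.
\]
Represent the eight members by vectors, scaled so that $s=-a_1-a_2-a_3$. Let $\xi_1,\xi_2,\xi_3$ be the coordinates in the basis $a_1,a_2,a_3$. Choose $k$ with $\xi_k(v)$ largest, and let $i,j$ be the other two indices.

Exchange $v$ into the cover $\{s,a_i,a_j,b_k\}$ by Observation \ref{exchange}. We show that it does not replace $a_i$. The linear function $\xi_k-\xi_i$ vanishes at $s$ and $a_j$ and is negative at $a_i$. Since $\{s,a_i,a_j,b_k\}$ has a positive dependence, the function is positive at $b_k$. It is nonnegative at $v$, so $\{s,v,a_j,b_k\}$ has no positive dependence. In the same way, $v$ does not replace $a_j$.

If $v$ replaces $s$, the new cover is disjoint from $\{s,a_k,b_i,b_j\}$. If it replaces $b_k$, the new cover is disjoint from $\{a_k,b_1,b_2,b_3\}$.
\end{proof}

\subsection{Double coverings with six members}

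The next proof uses the known correspondence between additional vectors in a Gale diagram and regular triangulations \cite{BGS}. We derive the part of it that we need.

\begin{claim}\label{hexagon}
If $W$ is a double covering with six members, then any arrangement $V=W\cup\{v,v'\}$ with two further members has a free cover.
\end{claim}
\begin{proof}
Represent $V$ by vectors. Call the vertices of the hexagon $P(W)$ by $1,\dots,6$ in cyclic order, with indices modulo $6$. By (G1) and (G2), the hyperedges of $W$ are the sets that are not cyclic intervals, and any four consecutive vertices form a cover.

For $u\in\{v,v'\}$ write $u=\sum h_iw_i$, and lift $p_i$ to height $h_i$. We may subtract from $h$ the values of any affine function, because $\sum f(p_i)w_i=0$ for every affine $f$. No four lifted points are coplanar, since $u$ is not in the span of two of the $w_i$. So the upper and the lower hull give triangulations $U(u)$ and $L(u)$ of the hexagon. For every hyperedge $y$ of $V$ we have:
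\begin{itemize}
\item[$(*)$] If $y\cap W$ is contained in a triangle of $U(u)$, then $u\in y$. If it is contained in a triangle of $L(u)$, then $u\notin y$.
\end{itemize}
Indeed, let $x$ be a point of the cell of $y$, and let $y\cap W\subset\sigma\in U(u)$. We may assume that $h$ is zero on $\sigma$ and negative elsewhere. As $\langle w_i,x\rangle<0$ for $i\notin\sigma$, we get $\langle u,x\rangle=\sum h_i\langle w_i,x\rangle>0$. The argument for $L(u)$ is the same.

Every diagonal is a hyperedge of $W$, so by $(*)$ the triangulations $U(u)$ and $L(u)$ have no common diagonal. Also by $(*)$, the set $(W\setminus\sigma)+u$ is a cover for each triangle $\sigma$ of $U(u)$.

Call $i$ an {\em ear} of a triangulation if $\{i-1,i,i+1\}$ is one of its triangles, and call the three diagonals $\{i,i+3\}$ {\em long}. Suppose that $V$ has no free cover. We deduce three facts.

\medskip\noindent
{\bf (a)} {\em No triangle of $U(v)$ is the complement in $W$ of a triangle of $U(v')$.}

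Two such triangles would give two disjoint covers.

\medskip\noindent
{\bf (b)} {\em If $i$ is an ear of $U(u)$, then neither $i$ nor $i+3$ is an ear of $L(u)$.}

The statement for $i$ holds because there is no common diagonal. Suppose that $i+3$ is an ear of $L(u)$. The set $\{u,i+2,i+3,i+4\}$ is a cover. A hyperedge contained in it avoids $u$ by $(*)$ and is not an interval, so it equals $\{i+2,i+4\}$. Hence the cover is free, a contradiction.

\medskip\noindent
{\bf (c)} {\em If $D$ is a long diagonal of $U(u)$, lying in the triangles $D+a$ and $D+a'$, then $\{a,a'\}$ is a diagonal of neither $L(v)$ nor $L(v')$.}

Say $D=\{1,4\}$. The covers $\{1,2,3,4\}$ and $\{4,5,6,1\}$ are not free. So $V$ has hyperedges $D+b$ and $D+b'$ with $b\in\{2,3\}$ and $b'\in\{5,6\}$. These avoid $u$, so by $(*)$ they are not triangles of $U(u)$. Thus $W=D\cup\{a,a',b,b'\}$. By (F1), one of $D$ and $D+b+b'$ is a hyperedge of $V$, and by $(*)$ it is not $D$. So $\{a,a',v,v'\}$, the complement of $D+b+b'$, is a hyperedge. Now (c) follows from $(*)$.

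\medskip
Up to symmetry a hexagon has three triangulations, and each has at least two ears. We go through the possibilities for $U(u)$.

\medskip\noindent
{\bf Case 1.} {\em $U(u)$ has no long diagonal.} Its ears are $1,3,5$ or $2,4,6$. By (b), $L(u)$ has no ear, which is impossible.

\medskip\noindent
{\bf Case 2.} {\em $U(u)$ is a fan, say with diagonals $13,14,15$.} Its ears are $2$ and $6$, so by (b) the ears of $L(u)$ are $1$ and $4$. Then $35$ is a diagonal of $L(u)$, contradicting (c).

\medskip\noindent
{\bf Case 3.} {\em $U(u)$ is a zigzag, say with diagonals $13,14,46$.} It gives each of the three long diagonals a role. One of them, $D(u)=\{1,4\}$, belongs to $U(u)$. A second, $A(u)=\{3,6\}$, consists of the third vertices of the two triangles on $D(u)$. The last, $E(u)=\{2,5\}$, consists of the ears.

The triangulation $L(u)$ has a long diagonal, since otherwise it would share an ear with $U(u)$. This diagonal is not $D(u)$, and by (c) it is not $A(u)$. So $E(u)$ is a diagonal of $L(u)$.

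\medskip
Thus Case 3 holds for both $v$ and $v'$. By (a) we have $E(v)\ne E(v')$, since the two ear triangles of a zigzag are complementary. By (c), both $A(v)$ and $A(v')$ differ from $E(v)$ and $E(v')$. Hence $A(v)=A(v')=\{a,a'\}$ is the remaining long diagonal, and $D(v)=E(v')$, $D(v')=E(v)$. But then the triangle $D(v)+a$ of $U(v)$ is the complement of the triangle $D(v')+a'$ of $U(v')$. This contradicts (a).
\end{proof}

\begin{Theorem}\label{free}
Every double covering with at least $8$ members has a free cover, i.e., four members that cover the sphere, such that every point lying in three of them also lies in a member outside these four.
\end{Theorem}
\begin{proof}
Take a minimal double covering $W$ contained in the arrangement, and apply Lemma \ref{minimal}. If $W$ is the union of two disjoint covers, we are done. If $|W|=7$, use Claim \ref{bipyramid}, or Claim \ref{capped} with any further member. If $|W|=6$, use Claim \ref{hexagon} with any two further members.
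\end{proof}

\section{Coloring pseudohemispheres}\label{seccoloring}

\begin{Theorem}\label{main}
$m_2(\cS)=m_2(\cP^*)=3$, i.e., the members of any arrangement of pseudohemispheres can be colored red and blue so that every point lying in at least $3$ of them lies in a red one and in a blue one, and $3$ cannot be lowered.
\end{Theorem}
\begin{proof}
For the lower bound take three half-planes whose intersection is a triangle. Any two of them contain a point outside the third. Two of them get the same color, so some hyperedge of size $2$ is monochromatic.

For the upper bound, arrangements of depth at most $1$ are colored by Claim \ref{depthone}. Any other arrangement has at least $6$ members by Observation \ref{corners}. If it has $6$ or $7$, use Claim \ref{small}. If it has more, color a free cover given by Theorem \ref{free} red and the other members blue.
\end{proof}

\begin{Theorem}\label{kcolors}
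$m_k(\cS)\le3k-3$ for every $k\ge2$, i.e., any arrangement of pseudohemispheres has a $k$-coloring in which every point lying in at least $3k-3$ members lies in a member of each color.
\end{Theorem}
\begin{proof}
We use induction on $k$, peeling off one color at a time as in \cite{SY}. The case $k=2$ is Theorem \ref{main}. Let $k\ge3$ and $m=3k-3$.

If $\emptyset$ is a hyperedge, take the set $R$ from Claim \ref{depthzero}. Otherwise let $R$ be a cover, which exists by (F2); recall that no hyperedge contains all four of its members. In both cases every hyperedge of size at least $m$ meets $R$ and has at least $m-3=3(k-1)-3$ elements outside $R$. Give color $k$ to $R$, and color the remaining members by induction.
\end{proof}

\begin{claim}\label{algorithm}
Given the list of hyperedges of an arrangement with $n$ members, a coloring as in Theorem \ref{main} can be found in $O(n^3)$ time.
\end{claim}
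\begin{proof}
There are $O(n^2)$ hyperedges, so the depth can be computed in $O(n^3)$ time. We may assume $n\ge8$.

If the depth is at most $1$, we need the minimal set $R$ of Claim \ref{depthzero}. Otherwise we need a minimal double covering $W$. Either set is obtained by trying to delete each element once. If we store for every hyperedge how many of its elements are still present, one attempt takes $O(n^2)$ time.

By Lemma \ref{minimal} we have $|W|\le8$. Extend $W$ arbitrarily to eight members. By Theorem \ref{free} these contain a free cover, which we find by checking all quadruples.
\end{proof}

\section{Discussion}\label{secdiscussion}

With two colors, the threshold is now known to be $3$ for half-planes, pseudohalfplanes and pseudohemispheres alike. With more colors a gap remains between $2k-1$ and $3k-3$. For half-planes the exact value was asked for by Fulek \cite{Fulek} and by Smorodinsky and Yuditsky \cite{SY}.

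\begin{problem}
Determine $m_k(\cH^*)$, $m_k(\cP^*)$ and $m_k(\cS)$ for $k\ge3$. Are they all equal to $2k-1$?
\end{problem}

By Theorem \ref{kcolors}, for $k=3$ each of these numbers is $5$ or $6$. The value $5$ cannot be deduced from Theorem \ref{main} and closure under traces alone, since P\'alv\"olgyi \cite{Pal} found a hereditary family of hypergraphs with $m_2=3$ and $m_3=6$.

The algorithm of Claim \ref{algorithm} looks at every cell, although for a double covering its answer depends on only eight members.

\begin{problem}
Given $n$ ordinary hemispheres, can a coloring as in Theorem \ref{main} be found in $O(n\log n)$ time?
\end{problem}

\end{document}
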